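# Resettable Streaming Is Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

In a *resettable stream*, a key can be erased by a request that does not reveal its value. The known sketches for this model are built on sampling. We prove that this is unavoidable, already on streams of polynomial length. For every problem that ignores the names of the keys, an algorithm with $P$ passes and $s$ bits can be replaced by an independent weighted sample of $O(1+Ps/\log N)$ records, where a word has $O(\log N)$ bits. Space complexity is therefore sample complexity times the word length. For an arbitrary problem on subsets of $[n]$, the algorithm can be replaced by a randomized decision tree of depth $O(Ps\log n)$.

We apply these characterizations to adaptive inputs. On streams of writes and resets, every statistic that ignores key names and has a small non-adaptive sketch also has an *adaptively robust* sketch, of cubic size up to polylogarithmic factors. The symmetry assumption cannot be dropped: we give a promise decision problem whose non-adaptive space is polylogarithmic and whose robust space is polynomial.

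## 1 Introduction

A system that summarizes key–value pairs $\{(x,v_x)\}$ in small memory must often honor requests to remove a key. Having kept only a sketch, it does not know the value being removed, or even whether the key is present. The *resettable streaming model* captures this with two operations:

- $\mathsf{Inc}(x,\Delta)$ adds $\Delta\ge0$ to $v_x$.
- $\mathsf{Reset}(x)$ sets $v_x$ to zero.

We write $\mathsf{Write}(x,\sigma)$ for $\mathsf{Reset}(x)$ followed by $\mathsf{Inc}(x,\sigma)$. A *write stream* consists of writes and resets. The value $\sigma$ may encode any *record*, such as a training example that its owner can later replace or withdraw. Lower bounds for write streams apply to all resettable sketches.

**Label-invariant problems.** Fix a size parameter $N\ge20$. Records lie in $[N]$, and keys and numerical answers have $O(\log N)$ bits. The *profile* $A$ of a dataset is the multiset of its nonzero values. A problem is *label-invariant* if its valid answers depend only on the profile. This includes all frequency statistics $\sum_xf(v_x)$, as well as non-additive tasks such as quantiles, clustering, hypothesis testing and empirical risk minimization.

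**Prefix-max accuracy.** Even cardinality has no small resettable sketch with relative error (Pavan et al., 2024), so error is measured against the largest size the dataset has had. Fix weights $w(\sigma)\ge1$ and let
$$W(A)=\sum_{\sigma\in A}w(\sigma),\qquad W_t^*=\max_{t'\le t}W(A_{t'}).$$
The prefix-max guarantee for a statistic $F$ is additive error $\varepsilon W_t^*$.

A *$(q,M)$-sample* of $A$ keeps each copy of each record $\sigma$ independently with probability
$$p_\sigma=\min\{1,\;q\,w(\sigma)/M\}.$$
Its expected size is at most $q$ when $W(A)\le M$. On a write stream it is maintained by dropping the updated key and tossing a fresh coin for each new record.

### 1.1 Non-adaptive and Adaptive Streams

A *non-adaptive* stream is fixed in advance. In an *adaptive* stream, each update may depend on the earlier outputs. A sketch is *robust* if, against every adaptive adversary, all $T$ of its outputs are correct with probability $1-\delta$.

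Space is the number of bits kept between updates. In our lower bounds, algorithms may use unbounded computation, a clock and a free random string. An output is a function of the memory state and these resources.

Cohen, Gribelyuk, Nelson and Stemmer (2026) observed that the existing resettable sketches all sample keys, and that an adaptive adversary can defeat them. They then designed robust sketches for three families of statistics. Two general questions lie behind their work.

> **Question 1.** Can a resettable sketch do anything that sampling cannot?
>
> **Question 2.** Does a small non-adaptive resettable sketch always imply a small robust one?

### 1.2 Main Contribution

**Theorem 1.1 (informal).** *Consider a non-adaptive resettable algorithm with $P$ passes and $s$ bits that is correct on streams of polynomial length.*

1. *If the problem is label-invariant, a weighted sample of $O(1+Ps/\log N)$ records solves it.*
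2. *If it is any problem on $n$ keys with values from a constant-size alphabet, $O(Ps\log n)$ queries to the final dataset solve it.*
3. *If it is a label-invariant estimation problem, it has a robust one-pass sketch for write streams with $(Ps)^3\,\mathrm{polylog}(NT/\delta)$ bits.*
4. *Without label invariance, robustness can increase the space from polylogarithmic to polynomial.*

Parts 1 and 2 hold for search problems and promise problems. Part 1 is tight up to constants once the sample has logarithmic size, and shows that $P$ passes with $s$ bits are then no stronger than one pass with $O(Ps)$ bits. Parts 1 and 3 lose a constant factor in the prefix-max error. Part 3 extends, with polynomial overhead, to arbitrary increments when $P=1$ and $W$ is the sum.

### 1.3 Review of Prior Work

Sampling under deletions goes back to Gemulla, Lehner and Haas (2006) and Cohen, Cormode and Duffield (2012). Hoffmann, Muthukrishnan and Raman (2007) studied updates that overwrite. Pavan et al. (2024), Lin et al. (2025) and Chakraborty et al. (2026) treat particular problems with forget requests. The closest work is that of Cohen et al. (2026), who use differential privacy to obtain robust sketches for cardinality, sum and Bernstein statistics. We know of no earlier characterization that applies to all problems in this model.

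The turnstile analogue of Question 1 was answered by Li, Nguyen and Woodruff (2014), who showed that linear sketches are universal on very long streams. Kallaugher and Price (2020) and Jiang, Liu and Yu (2026) study the role of stream length. Part 2 also resembles the lifting theorem of Göös, Pitassi and Watson (2017), but here the problem is not composed with a gadget.

Generic robustness wrappers pay polynomially in the number of significant changes of the answer (Ben-Eliezer et al., 2020; Hassidim et al., 2020). Under resets, this number can be polynomial in $T$. Gribelyuk et al. (2026a,b,c) avoid this cost for frequency moments in turnstile streams, where each update states the amount of the change. Separations between non-adaptive and robust streaming are known for a problem that depends on the order of the stream (Kaplan et al., 2021) and for search problems (Chakrabarti, Ghosh and Stoeckl, 2022). In Part 4, the answer is one bit determined by the current dataset.

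### 1.4 Overview and Road Map

Both simulations present the dataset one entry at a time, hidden among decoys that are later erased.

In Section 2, the algorithm's behavior when a record survives is, except for a $p_\sigma$ fraction of the probability, its behavior when nothing survives. That fraction plays the role of sampling the record. The key estimate is a corruption bound in the style of Razborov (1992), with a ratio close to one as in Göös and Watson (2016).

In Section 3 there are no spare keys, so the decoys are keys whose final values have not yet been written. Hiding one value among $m$ decoys leaves the algorithm an advantage of order $\sqrt{s/m}$, which is too large. Two nested levels of hiding reduce it to $O(s/m)$. A coupling of Maurer, Pietrzak and Renner (2007) turns this advantage into the probability of a query.

Section 4 makes any sampling estimator robust. It combines the logarithmic method (Bentley and Saxe, 1980), sketch switching (Ben-Eliezer et al., 2020), and uniform convergence as used by Ben-Eliezer and Yogev (2020). Switches are triggered by the deletion of hidden random items, a device familiar from dynamic algorithms (Baswana, Gupta and Sen, 2011).

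Section 5 applies the query simulation inside an adaptive attack. The attack uses the linear tracing idea of Boneh and Shaw (1998) to eliminate a sample, following the strategy of Hardt and Ullman (2014). All proofs are in the appendices.

## 2 Label-Invariant Sketches Are Samples

**Theorem 2.1 (Simulation by sampling).** *Let $1\le M\le N$. For each profile $A$ with $W(A)\le M$ there is a distribution $\mathcal H_A$ on write streams with the following properties.*

1. *Each stream has at most $N^{12}$ updates and keys, has weight at most $2M$ throughout, and ends with profile $A$.*
2. *For every algorithm with $P$ passes and $s$ bits there is a randomized decoder $g$ such that, for every $A$, the algorithm's output on $\mathcal H_A$ is within total variation distance $1/N$ of $g(X)$. Here $X$ is a $(q,M)$-sample of $A$ and*
$$q=\frac{12Ps}{\ln N}+20.$$

For a label-invariant problem on profiles of weight at most $M$, let $q_\delta$ be the infimum of the $q$ for which a $(q,M)$-sample solves it with error probability $\delta$.

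**Corollary 2.2 (Space and sample complexity).** *Consider write streams with at most $N^{12}$ updates and keys, weight at most $2M$ throughout, and final weight at most $M$. Error probability $\delta$ requires*
$$Ps\ge\tfrac1{12}\,(q_{\delta+1/N}-20)\ln N.$$
*One pass and $O((q_\delta+\log N)\log N)$ bits suffice for error probability $\delta+1/N$.*

The lower bound is Theorem 2.1. For the upper bound, maintain the sample and bound its size at all times by a Chernoff bound and a union bound. When $w\equiv1$, the upper bound also holds for arbitrary increments: choose the sampled keys in advance using the random string, and track them exactly.

Thus every sampling lower bound becomes a space lower bound. For example, estimating cardinality from a binomial count needs $q=\Omega(\varepsilon^{-2})$ for small $\varepsilon\ge N^{-1/2}$. Prefix-max cardinality therefore needs $Ps=\Omega(\varepsilon^{-2}\log N)$, which is tight when $\varepsilon^{-2}\ge\log N$.

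**Hiding one record.** For a record $\sigma$ with $w(\sigma)\le M$, put
$$D=\lfloor M/w(\sigma)\rfloor,\qquad L=N^5,\qquad m=2N^8.$$
A *slot* for $\sigma$ has its own keys $[D]\times[m]$. It is specified by $x\in[m]^D$ and a list $z$ of $L$ of these keys.

1. Write $\sigma$ to the keys $(j,x_j)$ for $j\in[D]$.
2. Reset, in a fixed order, every key of the slot that is not in $z$. In place of each spared key, reset a dummy key that is never written.

In an *empty* slot, $x$ and $z$ are independent and uniform. Call this law $\mu_0$. In an *occupied* slot, we further choose $\ell\in[L]$ and $j\in[D]$ uniformly and replace $z_\ell$ by $(j,x_j)$. Call this law $\mu_1$. An *accident* occurs if any entry of $z$ other than such a planted one is a written key.

**The stream.** Concatenate $N$ slots for each such $\sigma$. If $A$ has $a$ copies of $\sigma$, occupy a uniformly random set of $a$ of its slots. Then $\mathcal H_A$ is this distribution conditioned on having no accident. The analysis is in Appendix A.

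## 3 General Sketches Are Decision Trees

We now drop label invariance. Values lie in $\Sigma=\{0,\dots,c-1\}$ for a constant $c$. The case $c=2$ describes a set, or the edges of a graph, under insertions and deletions that may be redundant.

**Theorem 3.1 (Simulation by queries).** *For each $v\in\Sigma^n$ there is a distribution $\mathcal G_v$ on streams of at most $n^3$ writes that turn any dataset into $v$, with the following property. For every algorithm with $P$ passes and $s$ bits, every value of its random string and every initial state, there is a randomized decision tree whose output on $v$ is distributed exactly as the algorithm's final state on $\mathcal G_v$. For every $v$ and $\lambda\ge0$, with probability at least $1-2^{-\lambda}$ the tree makes at most*
$$O\!\left(Ps\,\log\Big(2+\frac n{Ps}\Big)\right)+\lambda$$
*queries.*

Conversely, a tree of depth $q$ gives an algorithm with $q$ passes and $O(q)$ bits, which tracks one key per pass. This yields a characterization.

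**Corollary 3.2.** *A problem on $\Sigma^n$ can be solved on write streams of polynomial length with polylogarithmic passes and space if and only if it has polylogarithmic randomized query complexity. The error probabilities agree up to $1/n$.*

**Settling one key.** Let $V$ be the set of unsettled keys, $m=|V|$ and $k=\lceil m/2\rceil$. Choose a uniformly random sequence $\mathbf i=(i_1,\dots,i_k)$ of distinct keys of $V$, and a uniform $j^*\in[k]$. Write $\rho=(\mathbf i,j^*)$.

In round $j=1,\dots,k$, write independent uniform symbols, in increasing order of key, to all keys of
$$V_j=V\setminus\{i_1,\dots,i_{j-1}\}.$$
The one exception is that round $j^*$ writes the target value $v_{i_{j^*}}$ to key $i_{j^*}$. This key is now settled and is never touched again.

The stream $\mathcal G_v$ consists of $n$ such segments, for $m=n,\dots,1$. The analysis is in Appendix B.

## 4 Robust Sketches for Label-Invariant Statistics

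**Theorem 4.1 (Non-adaptive implies robust).** *Let $F$ be a label-invariant statistic. Suppose an algorithm with $P$ passes and $s$ bits estimates $F$ within $\varepsilon W^*$, with probability $2/3$, at the end of every non-adaptive stream with at most $N^{12}$ updates and keys and with weight at most $2N$. Then there is a one-pass sketch that, on adaptive streams of length $T$ and weight at most $N/8$, satisfies*
$$\Pr\big[\,|\hat F_t-F(A_t)|\le32\,\varepsilon W_t^*\ \text{ for all }t\le T\,\big]\ge1-\delta$$
*in each of the following settings.*

- *(a) The streams are write streams and $w$ is arbitrary. The sketch has $(Ps)^3\,\mathrm{polylog}(NT/\delta)$ bits.*
- *(b) The streams have arbitrary integer increments and resets, $w(v)=v$ and $P=1$. The sketch has $\mathrm{poly}(s,\log(NT/\delta))$ bits.*

Both parts use a wrapper for *item streams*. In such a stream, an update may create items, change their labels, or kill them. Labels lie in $[N]$. Each item $e$ receives an inclusion probability $p_e$ at creation and undergoes at most $J$ changes, counting its death. A sketch that stores an item from its creation can follow its changes using $O(\log(NT))$ bits.

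The *mass* of a set of items is $\sum_ep_e$. A *sample* includes each live item independently with probability $p_e$ and consists of the labels of the included items. In a write stream, the items are the written records and $J=1$.

**Theorem 4.2 (Robust sampling).** *Let $g$ be a randomized map from samples to $O(\log N)$-bit numbers. Consider an adaptive item stream of length $T$ whose live mass is always at most $q$, where $q\ge1$. Suppose that the first $t$ updates determine an interval $I_t$ such that $g$, applied to a fresh sample, lands in $I_t$ with probability at least $0.6$. Then a sketch with*
$$O\big(Jq^3\log^7(NTJq/\delta)\big)$$
*bits outputs a point of $I_t$ at every time $t$, with probability at least $1-\delta$.*

At a fixed scale $M$, Theorems 2.1 and 4.2 apply to every label-invariant problem whose valid answers form an interval. This includes quantiles and promise decision problems.

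**Design.** For a sufficiently large constant $C$, set
$$\Lambda=\lceil C\ln(NTJq/\delta)\rceil,\quad h=\lfloor\log_2T\rfloor+1,\quad\gamma=\frac1{25h},$$
$$\kappa=\Lambda/\gamma,\quad R=\lceil3J\kappa q\rceil,\quad r=\lceil q\Lambda/\gamma^2\rceil.$$
The binary expansion of $t$ partitions $[1,t]$ into at most $h$ dyadic intervals, which we call the *active blocks*. A block owns the items created during it. Each block that will become active is stored from its first step until it stops being active. At most one block of each length is stored at any time, and blocks use independent coins.

> **Algorithm 1: one block**
>
> 1. Keep $R$ *reserves*, each consisting of $r$ samples. Put each new item $e$ of the block into each sample independently with probability $p_e$.
> 2. For each new item $e$ and each $j\le J$, independently set an *alarm* on its $j$-th change with probability $\min\{1,\kappa p_e\}$. Store the items that carry alarms.
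> 3. Apply all label changes and deaths to the unused reserves and to the items that carry alarms.
> 4. When the block becomes active, and after every later update that trips one of its alarms, freeze the next unused reserve. It replaces the block's *synopsis* and is never updated.

To answer at time $t$, choose a uniformly random sample from the synopsis of each active block, and apply $g$ to their multiset union. If the union has more than $100q$ labels, use the value $0$ instead. Output the median of $10^4\Lambda$ independent repetitions.

**Intuition.** The attack of Cohen et al. deletes the records that the outputs reveal to be sampled. Here such deletions leave the frozen synopsis unchanged. The synopsis becomes inaccurate only when a noticeable mass of its block changes, and a hidden alarm detects this. An active block receives no new items, so it needs few replacements however long it lives. The analysis is in Appendix C.

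## 5 A Barrier to Robustness without Label Invariance

**Theorem 5.1 (Separation).** *For $n$ a large power of two, there is a promise decision problem on $O(n\log n)$ keys with values in $\{0,1,2,3\}$ such that:*

1. *On non-adaptive write streams of length $T$, a sketch with $O(\log n\cdot\log(T/\delta))$ bits is correct at all times when the promise holds, with probability $1-\delta$.*
2. *Every one-pass sketch with at most $n^{1/15}$ bits errs at such a time with probability $1-o(1)$, against an adaptive adversary that makes at most $n^4$ writes.*

**The problem.** The keys form $n$ *left cells* and $2n$ *right cells*, each with $O(\log n)$ keys. View every value as two bits. In a well-formed cell $i$, all first bits equal a common bit $b_i$. The second bits spell a *text* that begins with 1.

- The text of a left cell names two right cells $j,j'$. It casts the vote $b_j\oplus b_{j'}$.
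- The text of a right cell lists 40 pairs $(i,e)$, each a pointer to a left cell and a mask bit. Each pair casts the vote $b_i\oplus e$.

The promise holds with answer $a$ if:

1. All cells are well formed, and the pairs named by the left cells partition the right cells.
2. Every set of $n/4$ right cells contains a pointer into every set of $n/4$ left cells.
3. All right votes and at least 99% of the left votes equal $a$.

In any order of writing, a constant fraction of the cells are finished before the cells needed for one of their votes. A sketch can therefore read a vote by following pointers. An adaptive adversary, however, writes the left cells once and keeps rewriting the right cells. The sketch must then keep using the few left cells it sampled at the start, and the adversary can trace them. The analysis is in Appendix D.

## 6 Conclusion

Resettable sketches are limited to sampling: independent weighted sampling for label-invariant problems, and adaptive queries for general problems over a constant alphabet. The first characterization yields a general robustness theorem, and the second shows that such a theorem needs symmetry.

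The decoders produced by our simulations need not be efficient, although Algorithm 1 is efficient whenever its decoder is. Theorem 4.1 does not replace the dedicated sketches of Cohen et al. Those are smaller for cardinality and sum, and they handle increments with Bernstein weights, which part (b) does not cover. We leave open the best exponent in Theorem 4.2, the extension of Theorem 3.1 to large alphabets, and an exact one-pass characterization without symmetry.

## A Analysis of the Sampling Simulation

Write $S=Ps$.

### A.1 Segments as boxes

Fix the algorithm's random string. Suppose the stream is a concatenation of independent random segments of fixed lengths.

For a segment and $y,y'\in(\{0,1\}^s)^P$, let $K(y'\mid y)$ be the probability of the following event: for every $a\le P$, if pass $a$ enters the segment in the $a$-th state of $y$, it leaves in the $a$-th state of $y'$.

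This kernel is *causal*: the marginal $K^a$ of the first $a$ output states depends only on the first $a$ input states. Any causal kernel can be implemented by a *box* that receives its inputs one at a time and gives its $a$-th response with probability $K^a/K^{a-1}$, where $K^0=1$. Running the algorithm amounts to going through the chain of boxes $P$ times.

Let $y_t$ be the tuple of states after segment $t$. Call a table $(y_0,y_1,\dots)$ *consistent* if the first pass starts in the initial state and each later pass starts where the previous one ended. Only consistent tables occur, and such a table has probability
$$\prod_tK_t(y_t\mid y_{t-1}).\tag{1}$$
This is linear in each kernel. Hence a box whose kernel is a mixture of causal kernels may choose its component in advance.

### A.2 A rectangle bound

**Lemma A.1.** *For every $\Delta\ge1$, every set $\mathcal X$ of vectors $x$ and every set $\mathcal Z$ of lists $z$,*
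$$\mu_1(\mathcal X\times\mathcal Z)\ge(1-\beta)\,\mu_0(\mathcal X\times\mathcal Z)-e^{-\Delta},\qquad\beta=\frac{3\Delta}{D\ln N}.$$

*Proof.* Let $\mu$ denote uniform measure. We may assume $\mu(\mathcal X)\ge e^{-\Delta}$ and $\beta\le1$, since otherwise the right side is at most zero. Define
$$f(j,a)=m\Pr[x_j=a\mid x\in\mathcal X].$$
The density of $\mu_1$ with respect to $\mu_0$ is $m/L$ times the number of entries of $z$ that are written keys. Therefore
$$\mu_1(\mathcal X\times\mathcal Z)=\mu(\mathcal X)\,\mathbb E_z\Big[\mathbf 1_{\mathcal Z}(z)\cdot\frac1L\sum_\ell f(z_\ell)\Big].\tag{2}$$

For a uniform key, $\mathbb Ef=1$. Subadditivity of entropy gives
$$\mathbb E[f\ln f]=\frac1D\sum_j\big(\ln m-H(x_j\mid x\in\mathcal X)\big)\le\frac\Delta D.$$
The function $f\ln f-f+1$ is nonnegative, and it is at least $\frac12f\ln N$ when $f>N$. Thus
$$\mathbb E\min\{f,N\}\ge1-\frac{2\Delta}{D\ln N}=1-\frac{2\beta}3.$$

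By Hoeffding's inequality, the average of $\min\{f(z_\ell),N\}$ falls below $1-\beta$ with probability at most
$$\exp\Big(-\frac{2L\Delta^2}{N^2D^2\ln^2N}\Big)\le e^{-\Delta},$$
using $L=N^5$ and $D\le N$. So (2) is at least $\mu(\mathcal X)(1-\beta)(\mu(\mathcal Z)-e^{-\Delta})$. ∎

### A.3 Proof of Theorem 2.1

There are at most $N^2$ slots, each with at most $4N^9$ updates and keys. Without accidents, an occupied slot leaves exactly one record and an empty slot leaves none. The slot in progress adds weight at most $Dw(\sigma)\le M$. This proves property 1.

An accident has probability at most $N^2L/m=1/(2N)$. It remains to simulate the unconditioned stream with error $1/(2N)$.

Fix a slot for $\sigma$, and let $K_0,K_1$ be its kernels under $\mu_0,\mu_1$. Specifying the $P$ states between the slot's two steps splits the event defining $K_b(y'\mid y)$ into at most $2^S$ disjoint rectangles. Apply Lemma A.1 with $\Delta=2S+3\ln N$, and put $\zeta=N^{-3}$. Since $2^Se^{-\Delta}\le\zeta2^{-S}$, we get, pointwise,
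$$K_1+\zeta U\ge(1-\beta)K_0,$$
where $U\equiv2^{-S}$ is the causal kernel that returns uniform states.

Let $K_1'=(K_1+\zeta U)/(1+\zeta)$. Because $M/(2w(\sigma))\le D\le N$,
$$\beta+\zeta\le\frac{6S/\ln N+10}D\le\frac{q\,w(\sigma)}M.$$
Hence $K_1'\ge(1-p_\sigma)K_0$, and we can write
$$K_1'=(1-p_\sigma)K_0+p_\sigma K_2\tag{3}$$
with $K_2\ge0$. Normalization and causality are preserved by affine combinations, so $K_2$ is a causal kernel.

At most $N$ slots are occupied. Replacing $K_1$ by $K_1'$ in them changes the output law by at most $N\zeta\le1/(2N)$. By (3), we may then mark each occupied slot independently with probability $p_\sigma$, use $K_2$ in the marked slots, and use $K_0$ in *all* other slots.

The numbers of marked slots are the multiplicities of a $(q,M)$-sample $X$ of $A$. Given these numbers, the marked sets are independent and uniform among the slots of each record, whatever $A$ is. The decoder $g$ therefore draws the algorithm's random string, chooses the marked sets from $X$, runs the boxes, and returns the algorithm's output. ∎

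## B Analysis of the Query Simulation

### B.1 One segment

Consider a segment with $m$ unsettled keys. Let $K_{\rho,b}$ be its kernel given $\rho$ and the target symbol $b$. Let $K_{\rho,*}=\min_bK_{\rho,b}$, pointwise.

**Lemma B.1.** *For every input tuple $y$,*
$$\mathbb E_\rho\Big[1-\sum_{y'}K_{\rho,*}(y'\mid y)\Big]\le\frac{2c^2S}m.$$

*Proof.* Let all written symbols be uniform, including the target. Run the $P$ passes side by side from $y$, and let $Y_j\in\{0,1\}^S$ be the tuple of states after round $j$, with $Y_0=y$. Let $X_j$ be the symbol that round $j$ writes to $i_j$. Fix $b\in\Sigma$ and put $\xi_j=\mathbf 1[X_j=b]-1/c$. We first show that
$$\mathbb E\sum_{j=1}^k\big|\mathbb E[\xi_j\mid\mathbf i,Y_k]\big|\le2S.\tag{4}$$

*Information within a round.* Define $\eta_j=\mathbb E[\xi_j\mid\mathbf i,Y_{j-1},Y_j]$. Given $\mathbf i$, the rounds are independent, and fixing the trajectory of states constrains each round separately. Consequently
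$$\mathbb E[\xi_j\mid\mathbf i,Y_0,\dots,Y_k]=\eta_j,\qquad\mathbb E[\eta_j\mid\mathbf i,Y_0,\dots,Y_{j-1}]=0.\tag{5}$$

Condition on $i_1,\dots,i_{j-1}$ and $Y_{j-1}$. The symbols of round $j$ are independent, so their mutual informations with $Y_j$ sum to at most $S\ln2$. The remaining entries of $\mathbf i$ are independent of this round, and $i_j$ is uniform on $V_j$, which has at least $k$ keys. Pinsker's inequality gives $\mathbb E\eta_j^2\le S\ln2/(2k)$. Hence
$$\mathbb E\sum_j\eta_j^2\le\tfrac12S\ln2.\tag{6}$$

*Information across rounds.* Let $\theta_j(\mathbf i,Y_k)\in\{\pm1\}$ be the sign of $\mathbb E[\xi_j\mid\mathbf i,Y_k]$. By (5), the left side of (4) equals $\mathbb E\sum_j\theta_j\eta_j$.

For a fixed sign vector $\theta$, the inequality $e^{a-a^2}\le1+a$ for $a\ge-1/2$ gives
$$\exp\Big(\tfrac12\sum_j\theta_j\eta_j-\tfrac14\sum_j\eta_j^2\Big)\le\prod_j\big(1+\tfrac12\theta_j\eta_j\big).$$
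By (5), the product has expectation one given $\mathbf i$. For each $\mathbf i$, at most $2^S$ sign vectors occur. Summing over them and applying Jensen's inequality,
$$\mathbb E\Big[\tfrac12\sum_j\theta_j(\mathbf i,Y_k)\,\eta_j-\tfrac14\sum_j\eta_j^2\Big]\le S\ln2.$$
With (6), the left side of (4) is at most $\frac94S\ln2\le2S$.

*The common part.* Let $\bar K_\rho$ be the average of the $K_{\rho,b}$ over $b$,with input $y$ understood. Then
$$\mathrm{TV}(K_{\rho,b},\bar K_\rho)=\frac c2\,\mathbb E\Big[\big|\mathbb E[\xi_{j^*}\mid\rho,Y_k]\big|\;\Big|\;\rho\Big].$$
The index $j^*$ is uniform and independent of this experiment. By (4), the distance has mean at most $cS/k\le2cS/m$. Finally,
$$1-\sum_{y'}K_{\rho,*}=\sum_{y'}\max_b(\bar K_\rho-K_{\rho,b})\le\sum_b\mathrm{TV}(K_{\rho,b},\bar K_\rho).\qquad∎$$

### B.2 Proof of Theorem 3.1

Each segment has at most $n^2$ writes, and the stream ends at $v$. The tree first draws $\rho_1,\dots,\rho_n$, whose joint law does not depend on $v$. Given these, the segments are independent. Segment $t$ is a box with kernel $K_{t,b}$, where $b$ is the value of the key it settles.

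**A lazy box.** Drop the index $t$, and let $K_*^a=\min_bK_b^a$. Suppose $b$ has not been queried when the $a$-th input arrives. The box gives each possible response, without a query, with probability $K_*^a/K_*^{a-1}$. These probabilities sum to at most one, because a sum of minima is at most the minimum of the sums. With the remaining probability, the box queries $b$. Once $b$ is known, from this query or an earlier one, the box responds with probability proportional to $K_b^a-K_*^a$.

We claim that each sequence of $a$ responses occurs without a query with probability $K_*^a$, and with a query with probability $K_b^a-K_*^a$. The first statement is immediate. For the second, by induction, the probability of a given history of $a-1$ responses followed by a response with $b$ known is
$$K_b^{a-1}-\sum K_*^a=\sum(K_b^a-K_*^a),$$
where the sums range over the $a$-th response. The box divides this mass in the required proportions. So it implements $K_b$ exactly, and the simulation is exact.

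**Counting queries.** Let $Q$ be the number of queries. As in (1),
$$\mathbb E\,2^Q=\mathbb E_{\rho_1,\dots,\rho_n}\sum_{\text{consistent }y}\ \prod_{t=1}^n(2K_{t,b_t}-K_{t,*})(y_t\mid y_{t-1}).$$
All terms are nonnegative, so we may bound this by dropping consistency.

For any $y_{t-1}$ and any earlier choices of $\rho$, sum the $t$-th factor over $y_t$ and average over $\rho_t$. By Lemma B.1, the result is at most $1+\min\{1,2c^2S/m\}$, where $m=n-t+1$. Apply this for $t=n,\dots,1$, and then sum over the $2^S$ choices of $y_0$:
$$\mathbb E\,2^Q\le2^S\exp\Big(\sum_{m=1}^n\min\{1,2c^2S/m\}\Big)=2^{O(S\log(2+n/S))}.$$
Markov's inequality finishes the proof. ∎

## C Analysis of the Robust Sketch

### C.1 Proof of Theorem 4.2

We analyze a version with unlimited memory and reserves, and show that it stays within the stated limits. Fix the adversary's coins.

Expose the coins of a reserve when it is frozen. Expose an alarm coin when the corresponding change occurs. Expose the coins used to compute an output when they are tossed. The updates, outputs and freezing times are functions of the exposed coins. Hence, conditioned on everything exposed, the other coins remain independent with their original probabilities.

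Let $g'$ be $g$ modified to return $0$ on multisets with more than $100q$ labels. By Markov's inequality, $g'$ maps a fresh sample into $I_t$ with probability at least $0.59$.

**A new synopsis is accurate.** For a multiset $Y$ with $|Y|\le100q$ and an interval $I$, define the test
$$\varphi_{Y,I}(X)=\Pr[g'(X+Y)\in I],$$
where $+$ is multiset union. There are at most $(N+1)^{100q}N^{O(1)}$ distinct tests.

When a reserve is frozen, it consists of $r$ independent fresh samples of the block's current items. By Hoeffding's inequality, a given test's empirical mean misses its expectation by more than $\gamma$ with probability at most $2e^{-2q\Lambda}$. For large $C$, all tests are accurate except with probability $e^{-\Lambda}$.

**It stays accurate.** Starting at a freezing, list the subsequent changes to the block's items. Let $Z$ be the running sum of their probabilities $p_e$. Since $(1-\min\{1,\kappa p\})e^{\kappa p}\le1$, the process
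$$\mathbf 1[\text{no alarm has tripped}]\cdot e^{\kappa Z}$$
is a nonnegative supermartingale. The probability that $Z$ exceeds $\gamma$ without an alarm is therefore at most $e^{-\kappa\gamma}=e^{-\Lambda}$.

Outside this event, whenever the synopsis is used, the items changed since its freezing have mass at most $\gamma$. Coupling the inclusion coins shows that the laws of a fresh sample of the block, then and now, are within total variation distance $\gamma$.

**The output is correct.** A fresh sample of all live items is the union of independent fresh samples of the active blocks. Replace these, one at a time, by draws from the synopses.

At each replacement, condition on the union $Y$ of the other samples. If $|Y|>100q$, the output of $g'$ is unaffected. Otherwise, the probability of landing in $I_t$ changes by at most $2\gamma$. The final probability is at least $0.59-2h\gamma=0.51$. By Hoeffding's inequality, the reported median lies in $I_t$ except with probability $e^{-2\Lambda}$.

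**Space.** At any time, the unexposed alarm coins of a block's live items have total mean at most $J\kappa q$. By a Chernoff bound, at most $2J\kappa q$ of them are set, except with probability $e^{-\Lambda}$. Applied at activation, this shows that the block uses at most $1+2J\kappa q\le R$ reserves.

In the same way, except with probability $O(e^{-\Lambda})$, the unused reserves among the first $R$ hold $O(Rrq)$ entries at a given time, and a new synopsis holds $O(rq)$ entries. Each entry takes $O(\Lambda)$ bits. The total is
$$O(hRrq\Lambda)=O(Jq^3\Lambda^7).$$
A union bound over the $O(hT)$ events above completes the proof. ∎

### C.2 A sampling estimator for increments

Assume the hypothesis of Theorem 4.1(b), and fix $1\le M\le N$.

**Lemma C.1.** *If $\|v\|_1,\|v'\|_1\le M$ and $\|v-v'\|_1\le M/(64s)$, then $|F(v)-F(v')|\le4\varepsilon M$.*

*Proof.* We build two random streams, one coordinate at a time, on fresh keys. A coordinate with $v_x=v'_x>0$ is written directly.

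If $\Delta=|v_x-v'_x|>0$, take $m=\lfloor M/\Delta\rfloor$ keys and run one segment of Section 3 with the two symbols $0$ and $\Delta$. Use target $\Delta$ for the vector with the larger coordinate and target $0$ for the other. Then reset all these keys except the settled one, and increment it by $\min\{v_x,v'_x\}$.

The last two steps depend only on $\rho$. So by Lemma B.1 with $c=2$, from any starting state the two resulting state distributions are within $8s/m\le16s\Delta/M$. Summing over coordinates, the final outputs are within total variation distance $1/4$.

Both streams have length $O(M^3)$ and sum at most $2M$. Since each output is correct with probability $2/3$, the intervals $F(v)\pm2\varepsilon M$ and $F(v')\pm2\varepsilon M$ intersect. ∎

Regard an increment by $\Delta$ as creating $\Delta$ unit items in sequence. The *rank* of a live unit is one plus the number of later units of the same key. A stored unit can follow its rank exactly.

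Put $\alpha=1/(256s)$. Following Birgé (1987), divide the ranks into buckets $[a_j,a_{j+1})$, where $a_1=1$ and $a_{j+1}=\lceil(1+\alpha)a_j\rceil$. Then $J=O(\alpha^{-1}\log N)$ buckets cover $[M]$. Label each unit by its bucket. Ranks only increase, so a unit changes at most $J$ times.

**Lemma C.2.** *Sample units with probability $p=\min\{1,q/M\}$, where $q=16J/\alpha^2$. There is a decoder that estimates $F(v)$ within $4\varepsilon M$ with probability at least $3/4$, whenever $\|v\|_1\le M$.*

*Proof.* The number of units of rank $\ell$ is $n_\ell=|\{x:v_x\ge\ell\}|$. Let $c_j$ be its sum over bucket $j$, and let $\bar n$ replace $n$ by its average in each bucket.

Let $k_j$ be the number of keys whose values lie in bucket $j$. On that bucket, $n_\ell$ varies by at most $k_j$, so its total absolute deviation from its average is at most $(a_{j+1}-a_j-1)k_j$. Therefore
$$\|n-\bar n\|_1\le\alpha\sum_ja_jk_j\le\alpha M.$$

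Let $\hat c_j$ be the sampled count divided by $p$. If $p=1$, it is exact. Otherwise
$$\mathbb E\|\hat c-c\|_1\le\sum_j\sqrt{c_j/p}\le M\sqrt{J/q}=\alpha M/4.$$
So $\|\hat c-c\|_1\le\alpha M$ with probability at least $3/4$.

The decoder finds $v'$ with $\|v'\|_1\le M$ whose bucket counts $c'$ are closest to $\hat c$ in $\ell_1$, and outputs $F(v')$. Then $\|c-c'\|_1\le2\alpha M$, and hence
$$\|n-n'\|_1\le4\alpha M=M/(64s).$$
When $v$ and $v'$ are sorted in decreasing order, $\|n-n'\|_1=\|v-v'\|_1$, since both count the cells in the symmetric difference of their Ferrers diagrams. Lemma C.1 applies. ∎

### C.3 Proof of Theorem 4.1

We may assume $Ps\le N$, since otherwise we can store the dataset. For each power of two $M\le N$, run two copies of the sketch of Theorem 4.2, each with failure probability $\delta/(2\log_2N+2)$.

The first copy estimates $F$ within $4\varepsilon M$. In case (a) it uses the decoder of Theorem 2.1, which has error at most $2\varepsilon M$ with probability at least $2/3-1/N>0.6$. In case (b) it uses Lemma C.2.

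The second copy estimates $W$ within $M/8$. It uses the inverse-probability estimator with $q=400$, applied to records in case (a) and to units in case (b). The variance is at most $M^2/400$, so the error is at most $M/10$ with probability $3/4$. We clip the estimate to $[0,M]$ and round it to a multiple of $M/40$.

Each copy is correct for as long as $W\le M$, with the other copies regarded as part of its adversary.

Discard scale $M$ when a record or increment of weight greater than $M/4$ arrives, or when its estimate of $W$ exceeds $M/2$. A retained scale has $W\le5M/8$ before an update and $W\le7M/8$ after it, so its guarantee always applies. A discarded scale has $W_t^*>M/4$. In particular, the largest scale is never discarded.

Before any weight arrives, output $F(\emptyset)$. Afterwards scale 1 has been discarded, and we report the estimate from the smallest retained scale $M$. Since scale $M/2$ was discarded, $M<8W_t^*$. The error is at most $4\varepsilon M\le32\varepsilon W_t^*$. There are $O(\log N)$ copies, so the space bounds follow from Theorem 4.2. ∎

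## D Analysis of the Separation

### D.1 The non-adaptive sketch

A *trial* chooses one of the $3n$ cells uniformly and stores it. For each cell named in its current text, it keeps a register with the first bit of the latest write to that cell. It clears all registers whenever the stored cell is written. If the registers determine a vote, the trial reports one. This takes $O(\log n)$ bits.

Fix a time at which the promise holds. Every cell has been written, so we can order the cells by their last writes. A trial obtains a vote whenever the cells needed for that vote come after the stored cell. Cut the order just after the $(3n/4)$-th left cell.

- Suppose at most $n/2$ right cells precede the cut. The named pairs are disjoint, so at least $n/4$ of the first $3n/4$ left cells have both of their right cells after the cut.
- Otherwise, more than $n/2$ right cells precede the cut. By the second promise condition, fewer than $n/4$ of them lack a pointer into the last $n/4$ left cells.

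In both cases at least $n/4$ cells yield a vote, and at most $n/100$ cells yield a wrong one. A trial reports the right answer with probability at least $0.08$, and the wrong answer with probability at most $1/300$. The majority of the votes from $O(\log(T/\delta))$ independent trials is correct with probability $1-\delta/T$. A union bound proves part 1 of Theorem 5.1.

### D.2 The attack

Let $s\le n^{1/15}$. By Theorem 3.1 with $P=1$, writing all the left cells, or all the right cells, can be simulated from any state with at most $q$ queries, except with probability $n^{-2}$. Here $q=\Theta(s\log n)$. Divide the left cells into $G$ equal groups, where $G$ is a power of two with $100q\le G<200q$.

The adversary chooses the left bits and the partition into named pairs uniformly. It writes the left cells using the stream of Theorem 3.1. It then runs $q+1$ *phases* of $G^5$ *rounds* each, and maintains a set of *accused* groups, initially empty. A round proceeds as follows.

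1. Choose $\theta$ uniformly from $\{0,\dots,G\}$. Set $u_i=1$ if left cell $i$ lies in an unaccused group of index at most $\theta$, and $u_i=0$ otherwise.
2. Choose the right bits uniformly, subject to each left cell $i$ voting $u_i$.
3. Choose all right pointers independently and uniformly. Set their masks so that all right votes equal the majority of $u$, breaking ties toward 0.
4. Write the right cells using the stream of Theorem 3.1, and read the sketch's output bit $o$.

At the end of a phase, the adversary accuses a group $g$ that maximizes
$$Z_g=\sum_{t\text{ in the phase}}o_t\,\big(\mathbf 1[\theta_t=g]-\mathbf 1[\theta_t=g-1]\big).$$

There are $O(q^6)$ rounds, so the stream has $O(q^6n^3\log^3n)\le n^4$ writes.

In a given round, the second promise condition fails with probability at most $2^{3n}(3/4)^{10n}\le2^{-n}$. So with probability $1-o(1)$ it holds in every round. At most $q\le G/100$ groups are accused during any round. The promise then holds with answer 0 when $\theta=0$, and with answer 1 when $\theta=G$. It suffices to show that some round of one of these two kinds is answered wrongly.

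### D.3 Reduction to a fixed sample

Replace the sketch by the decision trees of Theorem 3.1, each started in the state returned by the previous one. Stop each tree after $q$ queries. This changes the law of the outputs and of the adversary's choices by $o(1)$. Let each query reveal its whole cell.

Let $\mathcal C$ be the set of at most $q$ left cells queried at the start. All later queries are to right cells, and there are $Q=O(q^7)$ of them.

Define an *ideal game* in which every mask that is read is a fresh uniform bit, as is every right bit that is read outside the pairs named by $\mathcal C$. Repeated reads within a round are answered consistently. Sampling the hidden bits only when they are needed shows that the real and ideal games agree until one of the following occurs:

- both members of a pair not named by $\mathcal C$ are queried;
- a newly read pointer lies in $\mathcal C$ or equals a pointer read before.

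In the ideal game, given the initial queries and their answers, the rest of the pairing is uniform and independent of the interaction. The pointers are uniform as well. These events therefore have probability
$$O(Q^2/n)=O(s^{14}\log^{14}n/n)=o(1).$$

In the ideal game, the answer in a round depends on $u$ only through $(u_i)_{i\in\mathcal C}$.

### D.4 Wrapping up the proof

Work in the ideal game. Call a group *useful* if it meets $\mathcal C$ and has not been accused. There are at most $q$ useful groups at the start.

If group $g$ is not useful in a phase, the thresholds $g$ and $g-1$ give the same values on $\mathcal C$. Then $Z_g$ is a sum of $G^5$ martingale differences bounded by one. Azuma's inequality gives
$$\Pr[Z_g\ge G^3/4]\le e^{-G/32}.$$
By a Chernoff bound, the threshold $G$ occurs at least $G^4/4$ times in a phase, except with probability $e^{-\Omega(G^4)}$. Since $G\to\infty$, with probability $1-o(1)$ none of these exceptional events occurs for any group or phase.

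Suppose, in addition, that all rounds with $\theta\in\{0,G\}$ are answered correctly. In every phase the scores telescope to
$$\sum_{g=1}^GZ_g=\#\{t:\theta_t=G\}\ge G^4/4.$$
Some score is thus at least $G^3/4$, so the group accused in that phase is useful. Each of the $q+1$ phases then removes a different useful group, which is impossible.

The sketch therefore errs with probability $1-o(1)$. This proves part 2 of Theorem 5.1. ∎
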